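# Circulation–Helicity Sum Rule in Stochastic Magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study probability density functions (pdfs) of the magnetic circulation Γ_b for the full nonlinear equations of randomly stirred three-dimensional magnetohydrodynamics in a periodic box. No closure or saddle-point approximation is made. At positive viscosity we rule out the tail 1/Γ² proposed by Moriconi and Nobre. For magnetic Prandtl number at least one, the root mean square circulation has Gaussian tails, with variance of the order of the inverse resistivity 1/η. Below this cutoff we prove a lower bound of the form 1/|Γ| on its tail, relative to the probability of bounded energy. It follows that the energy diverges as η → 0, even though the forces inject no mean magnetic helicity. Under one further hypothesis, Taylor relaxation, an exact sum rule for the helicity gives the pdf in closed form: ρ(Γ_b) ≃ erfc(|Γ_b|/Γ_*)/(|Γ_b| ln(1/η)).

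## I. Introduction

The tails of circulation pdfs record how often a turbulent flow organizes itself coherently across a contour. For ordinary fluids they have been studied by loop equations [1], simulations [2,3], instantons [4] and vortex gas models [5].

Much less is known in magnetohydrodynamics (MHD). Moriconi and Nobre [6] expanded around a frozen axisymmetric strain, with the magnetic strain set to zero. They obtained a sum rule expressing the circulation pdf through the unknown pdf of the strain. From it they inferred an inviscid tail ρ(Γ) ∼ 1/Γ², which they conjectured to hold without conditioning. A recent loop-equation theory [7] treats decaying MHD. We know of no rigorous result on these tails in the forced problem.

Our aim is to obtain such results, with the magnetic helicity in place of the strain as the slow variable. Helicity is an ideal invariant [8] that survives the non-resistive limit [9,10]. It accumulates at large scales [11] and selects Taylor's relaxed states [12]. Dallas and Alexakis [13] observed helical condensates under non-helical forcing with long correlation times, but not with short ones. They also used the combination of energy and helicity called F₊ below to prove the stability of these condensates.

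We use stationary balance relations for functions of an invariant. This technique is standard in two-dimensional turbulence [14], and Abe, Jeong, Pasqualotto and Sato [15] applied it to the helicity in a magnetic relaxation model. Two observations let us apply it to circulation. Under white, mirror-symmetric forcing the helicity is a martingale, up to a resistive drift. Moreover, the helicity is bounded by the mean square circulation around circles of any one fixed radius.

In Sec. II we set up the equations and derive the sum rule. In Sec. III we relate circulation to helicity and find the extreme tails at finite viscosity (Result 1). In Sec. IV we prove the algebraic lower bound and the divergences of the inviscid limit (Results 2 and 3). These three results need no hypothesis on the turbulent state. In Sec. V we compute the pdf assuming Taylor relaxation (Result 4). Sec. VI lists what remains open.

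## II. Stochastic equations and the sum rule

Let $v$ and $b$ be solenoidal fields of zero mean in a periodic box with sides $L_x>L_y,L_z$. Scalar products and the norm $\|\cdot\|$ are volume averages. Expand the fields in real, orthonormal, circularly polarized waves $e_n$, with $\nabla\times e_n=\lambda_ne_n$ and $|e_n(\vec x)|=1$.

The smallest value of $|\lambda_n|$ is $\kappa=2\pi/L_x$, and we call the next one $\kappa'$. The eigenvalues $\kappa$ and $-\kappa$ each have multiplicity two. We take $\lambda_1=\lambda_2=\kappa$.

With $\Pi$ the projection on the modes $|\lambda_n|\le\Lambda$, the equations are

$$
\begin{aligned}
dv&=\Pi[-v\cdot\nabla v+b\cdot\nabla b+\nu\Delta v]\,dt+\Pi\,dW^v,\\
db&=\Pi[\nabla\times(v\times b)+\eta\Delta b]\,dt+\Pi\,dW^b .
\end{aligned}\tag{1}
$$

Here $\nu>0$, and $0<\eta\le1/2$ is the resistivity, called $\nu_b$ in [6].

The Brownian pairs $(W^v_n,W^b_n)$ are independent for different $n$. Each has a $2\times2$ covariance matrix $Q_n$ per unit time, with $bb$ entry $q_n$. We assume that:

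- $Q_n$ depends only on the wave vector $\pm k$, so the forcing is homogeneous and mirror symmetric;
- $\epsilon=\sum_n{\rm tr}\,Q_n$ is finite;
- $Q_1$ is positive definite, with smallest eigenvalue $q_0$. We write $q=q_1$.

This allows periodized versions of the correlators $\exp(-|\vec x|^{2p}/L^{2p})$ of [6], including cross-correlated forces, for $p\le1$. For $1<p<2$, the range used in the inviscid calculation of [6], that function is not positive definite and defines no random force.

We need the energy $E$, the magnetic helicity $H$, and four related quantities:

$$
E=\|v\|^2+\|b\|^2,\qquad H=\sum_n\frac{b_n^2}{\lambda_n},\qquad M=\sum_n\frac{b_n^2}{|\lambda_n|},
$$

$$
S=\sum_n\frac{q_nb_n^2}{\lambda_n^2},\qquad \mathcal J=\sum_n\lambda_nb_n^2,\qquad \mathcal D=\nu\|\nabla v\|^2+\eta\|\nabla b\|^2 .
$$

Throughout, $c$ and $C$ denote positive constants independent of $\nu$, $\eta$, $\Lambda$ and the stationary state. They may depend on the box, the forcing, the loop radius and the other fixed parameters of a statement. Primed constants may also depend on $\nu$ and $\eta$, but not on $\Lambda$. We have

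$$
|H|\le M\le E/\kappa,\qquad S\le CM,\qquad \eta|\mathcal J|\le\sqrt{\eta E\mathcal D}.\tag{2}
$$

The last bound is Berger's [9].

Let $\mathcal L$ be the generator of (1), and put $[f,g]=\sum_n\nabla_nf\cdot Q_n\nabla_ng$, with $\nabla_n=(\partial/\partial v_n,\partial/\partial b_n)$. Itô's rules read

$$
\mathcal L\psi(f)=\psi'\mathcal Lf+\tfrac12\psi''[f,f],\qquad \mathcal L(fg)=f\mathcal Lg+g\mathcal Lf+[f,g].
$$

The truncated nonlinear terms conserve $E$ and $H$. Mirror symmetry gives $\sum q_n/\lambda_n=0$. Therefore

$$
\begin{aligned}
\mathcal LE&=\epsilon_\Lambda-2\mathcal D,& [E,E]&\le4\epsilon E,\\
\mathcal LH&=-2\eta\mathcal J,& [H,H]&=4S,\\
\mathcal Lb_1&=N-\eta\kappa^2b_1,& [b_1,b_1]&=q,
\end{aligned}\tag{3}
$$

where $0\le\epsilon_\Lambda\le\epsilon$ and $N=\kappa(v\times b,e_1)$. In particular $|N|\le CE$.

For $a=\min(\nu,\eta)\kappa^2/2\epsilon$, eq. (3) gives

$$\mathcal Le^{aE}\le a\epsilon\, e^{aE}(1-2aE)\le a\epsilon\,(2-e^{aE}).$$

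By the usual Lyapunov argument invariant measures exist, and each of them satisfies

$$
\langle e^{aE}\rangle\le2,\qquad\langle\mathcal D\rangle\le\epsilon/2 .\tag{4}
$$

Hence $\langle\mathcal Lf\rangle=0$ for every $C^2$ function whose derivatives grow at most polynomially. Taking $f=\psi(H)$, with $\psi'$ and $\psi''$ bounded, we get the sum rule

$$
\boxed{\ \langle\psi''(H)\,S\rangle=\eta\,\langle\psi'(H)\,\mathcal J\rangle\ }\tag{5}
$$

In terms of the helicity pdf, it says that $\rho(h)\langle S\,|\,H=h\rangle=\eta\langle\mathcal J;H>h\rangle$. A semicolon restricts an average to an event. In the same way,

$$
\tfrac q2\langle\psi''(b_1)\rangle=-\langle\psi'(b_1)(N-\eta\kappa^2b_1)\rangle .\tag{6}
$$

By a *stationary state* we mean an invariant measure of (1) with $\Lambda\ge\kappa'$, or a weak limit of such measures as $\Lambda\to\infty$ at fixed $\nu,\eta$. These limits are the standard construction of stationary weak solutions [16]. Uniqueness is not needed.

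Eq. (4) makes the measures tight in the Sobolev space $H^{1/2}$. The functions $E,H,M,S,\mathcal J,N$ are continuous there, and (2) and (4) make them uniformly integrable. Thus (4)–(6) survive the limit. The lower bounds in Results 1 and 2 will be proved at finite $\Lambda$, uniformly in $\Lambda$. They pass to the limit by the portmanteau theorem.

## III. Circulation pdfs at finite viscosity

Let $\Gamma=\oint v\cdot d\vec x$ and $\Gamma_b=\oint b\cdot d\vec x$ be taken around a circle of radius $R$. Its center $\vec x$ and its normal $\hat n$ are sampled uniformly. For a given field, $\bar\Gamma_b$ denotes the root mean square of $\Gamma_b$ over these loops. The probability $\mathbb P$ covers both the field and the loop.

Stokes' theorem gives

$$
\Gamma_b=\sum_k i\,\hat b_k\cdot(\hat n\times k)\,\frac{2\pi R\,J_1(k_\perp R)}{k_\perp}\,e^{ik\cdot\vec x},\qquad k_\perp=|\hat n\times k| .\tag{7}
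$$

We square (7) and average, first over $\vec x$ and then over $\hat n$. The polar integral is

$$
\int_0^{\pi/2}J_1^2(s\sin\vartheta)\sin\vartheta\,d\vartheta=\frac1{2s}\int_0^{2s}J_2(t)\,dt ,
$$

since both sides equal $\sum_{j\ge0}(-1)^js^{2j+2}/[\,j!\,(j+2)!\,(2j+3)]$. It follows that

$$
\bar\Gamma_b^{\,2}=\pi^2R\sum_n\frac{b_n^2}{|\lambda_n|}\int_0^{2|\lambda_n|R}J_2(t)\,dt .\tag{8}
$$

The integral of $J_2$ is positive, by the preceding identity, and tends to one at large argument. Hence

$$
cM\le\bar\Gamma_b^{\,2}\le CM,\qquad\text{and so}\qquad|H|\le C\,\bar\Gamma_b^{\,2}.\tag{9}
$$

A large helicity therefore forces a large mean square circulation at radius $R$, whatever the wave numbers that carry it.

To pass from $\bar\Gamma_b$ to single loops, split (7) at $|k|=k_0$. We have $J_1^2(z)\le C/(1+z)$, and comparison with an integral gives $\sum_{|k|\le k_0}(1+k_\perp R)^{-1}\le Ck_0^2$. By the Cauchy–Schwarz inequality, the low modes contribute at most $Ck_0\|b\|$. By (8), the high modes have mean square at most $C\|b\|^2/k_0$. Choosing $k_0=ct$, we find for every field

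$$
\text{fraction of loops with }|\Gamma_b|>t\|b\|\ \le\ Ct^{-3}.\tag{10}
$$

Integration over $t$ then gives, for any event $\mathcal A$,

$$
\langle\Gamma_b^2/E\,;\mathcal A\rangle\le C\,\mathbb P(\mathcal A)^{1/3}.\tag{11}
$$

Eq. (11) also holds for a fixed field, with the average taken over loops.

Eqs. (4), (9) and (10) bound the tails from above. For a lower bound assume $\nu\ge\eta$, put $\sigma=\kappa'/\kappa-1>0$, and consider the ideal invariant

$$
X=\kappa'H-E=\sum_n\Big(\frac{\kappa'}{\lambda_n}-1\Big)b_n^2-\|v\|^2 .
$$

The coefficients of $b_1^2$ and $b_2^2$ equal $\sigma$, and no other coefficient is positive. Since $\lambda_n^2\ge\kappa^2$ and $\nu\geq\eta$,

$$
\mathcal LX\ge-\epsilon-2\eta\kappa^2X,\qquad[X,X]\ge4q_0\sigma^2(b_1^2+b_2^2)\ge4q_0\sigma X .
$$

Let $\mu_p=\langle X_+^p\rangle$, where $X_+=\max(X,0)$. For $p\ge3$, the relation $\langle\mathcal LX_+^p\rangle=0$ yields

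$$
2\eta\kappa^2\mu_p\ge[\,2(p-1)q_0\sigma-\epsilon\,]\,\mu_{p-1}.\tag{12}
$$

To start this recursion we need $\mathbb P(X\ge1)\ge c'$. Put

$$F_+=E-\kappa H\ge0,\qquad g=b_1-F_++K',$$

where $K'$ is chosen, using (4), so that $\mathbb P(g\ge1)\ge1/2$. The function $F_+$ does not depend on $b_1$, so $[g,g]\ge q_0$. Also $\mathcal LF_+\le\epsilon$, because $\kappa\eta\mathcal J\le\mathcal D$. Hence $\mathcal Lg\ge-C(1+E)$.

On the set $\{g>0,\ X<1\}$ we have $F_+<\sqrt E+K'$. Since $X=\sigma E-(1+\sigma)F_+$, the energy is bounded there. We can therefore fix $p\ge3$, independent of $\Lambda$, so large that on this set

$$
\mathcal Lg_+^p=p\,g^{p-2}\Big(g\,\mathcal Lg+\tfrac{p-1}2[g,g]\Big)\ge g^{p-2}.
$$

On $\{X\ge1\}$ we have $\mathcal Lg_+^p\ge-C'(1+E)^p$. Averaging, and using the Cauchy–Schwarz inequality with (4), we obtain

$$\tfrac12\le\mathbb P(X\ge1)+C'\,\mathbb P(X\ge1)^{1/2}.$$

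This is the required bound.

Eq. (12) now gives $\mu_p\ge c'(c/\eta)^p\,p!$ for large integers $p$. Since $X\le\sigma E$, eq. (4) gives $\mu_{2p}\le2(C/\eta)^{2p}(2p)!$. The Paley–Zygmund inequality yields

$$\mathbb P(X_+^p\ge\mu_p/2)\ge\frac{\mu_p^2}{4\mu_{2p}}\ge c'e^{-Cp}.$$

As $(\mu_p/2)^{1/p}\ge cp/\eta$ for large $p$, we conclude that $\mathbb P(X\ge y)\ge e^{-C\eta y}$ for all large $y$.

If $X\ge y>0$, then $\kappa'M\ge E+y$, so $\bar\Gamma_b^{\,2}\ge c(E+y)$. By (11), a fraction at least $c$ of the loops then has $|\Gamma_b|\ge\bar\Gamma_b/2$. We have proved:

**Result 1.** *Let $\nu\ge\eta$. In every stationary state, for all $x\ge x_0(\nu,\eta)$,*

$$
e^{-C\eta x^2}\le\mathbb P(\bar\Gamma_b\ge x)\le e^{-c\eta x^2},\qquad
e^{-C\eta x^2}\le\mathbb P(|\Gamma_b|\ge x)\le\frac{C}{(\eta x^2)^{3/2}} .\tag{13}
$$

*The upper bounds hold for the velocity circulation too. They remain valid for $\nu<\eta$ if $\eta$ is replaced by $\nu$.*

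A tail $\rho\sim1/\Gamma^2$ would give $\mathbb P(|\Gamma|\ge x)\sim1/x$. It is thus never the extreme tail at positive viscosity and resistivity. The lower bound also excludes, for $\Gamma_b$, the decay $\exp(-c|\Gamma_b|^3)$ that corresponds to the naive instanton scaling discussed in [6].

## IV. Inviscid theory and the algebraic tail

We now look for bounds that are uniform as $\eta\to0$, with $\nu$ arbitrary. Fix $K>0$ and let

$$P_0=\mathbb P(E<K)$$

be the weight of the core of the distribution.

We first show that the nonlinear terms cannot suppress the forced mode $b_1$ in the core. Let $\xi(E)$ be smooth and nonincreasing, equal to one on $[0,K]$ and to zero beyond $2K$. Then $\mathcal L\xi^2\ge-C\,1_{E\le2K}$, because the term containing $\mathcal D$ has the favorable sign. By (3),

$$
\mathcal L(b_1^2\xi^2)\ge q\xi^2-C|b_1|\xi-Cb_1^2\,1_{E\le2K}\ge\tfrac q2\xi^2-Cb_1^2\,1_{E\le2K}.
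$$

Averaging, and using $S\ge qb_1^2/\kappa^2$, we get

$$
P_0\le C\,\langle S;E\le2K\rangle .\tag{14}
$$

Next we localize the sum rule in energy. For $h_1\ge h_0\ge2K$, take

$$
\psi(H)=\sqrt{1+H^2}-1,\qquad\chi(E)=\ln\frac{h_1+E}{h_0+E}.
$$

These functions obey

$$
0\le\psi\le|H|,\qquad|\psi'|\le1,\qquad\psi''>0,
$$

$$
0\le\chi\le\sqrt{h_1/E},\qquad-\frac1{h_0+E}\le\chi'\le0,\qquad\chi''\ge0 .
$$

By (3),

$$
\mathcal L(\psi\chi)=2\chi\psi''S-2\eta\chi\psi'\mathcal J+\psi\chi'(\epsilon_\Lambda-2\mathcal D)+\tfrac12\psi\chi''[E,E]+\psi'\chi'[H,E].
$$

The terms $-2\psi\chi'\mathcal D$ and $\frac12\psi\chi''[E,E]$ are nonnegative, and we drop them. By (2), the resistive term is at most $2\sqrt{\eta h_1\mathcal D}$ in modulus. Both $|H|$ and $|[H,E]|\le4\sqrt{\epsilon SE}$ are at most $C\sqrt{ME}$. Hence

$$
\mathcal L(\psi\chi)\ge2\chi\psi''S-2\sqrt{\eta h_1\mathcal D}-C\sqrt{M/(h_0+E)} .
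$$

On $\{E\le2K\}$ we have $\psi''\ge c$ and $\chi\ge\ln(h_1/2h_0)$. Averaging, and using (4) and (14), we arrive at

$$
c_1P_0\ln\frac{h_1}{2h_0}\le\Big\langle\sqrt{\frac{M}{h_0+E}}\Big\rangle+\sqrt{\eta h_1},\tag{15}
$$

with $c_1>0$ independent of $h_0$ and $h_1$.

The average on the right is at most $\kappa^{-1/2}$. For small $\eta$, the choice $h_0=2K$, $h_1=1/\eta$ therefore gives $P_0\le C/\ln(1/\eta)$.

To bound the tail at $x\ge1$, choose instead

$$
h_0=\frac{2Kx^2}{(\delta P_0)^2},\qquad h_1=\frac{(\delta P_0)^2}{\eta},\qquad\Gamma_0=\frac{\delta^2P_0^2}{2\sqrt{K\eta}},
$$

where $\delta\le\min(1,c_1)$ is a small constant. Then $h_1/2h_0=(\Gamma_0/x)^2$. For $x\le\Gamma_0/e$, the quantity $T=P_0\ln(\Gamma_0/x)$ is at least $P_0$, and (15) gives

$$
\Big\langle\sqrt{M/(h_0+E)}\Big\rangle\ge c_1T .\tag{16}
$$

By (9), fields with $\bar\Gamma_b<x$ contribute at most $C\delta P_0$ to this average. The remaining fields contribute at most $\kappa^{-1/2}\,\mathbb P(\bar\Gamma_b\ge x)$. For small $\delta$, this probability is thus at least $cT$.

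For single loops, square (16) and use Jensen's inequality, (9) and (11):

$$
cT^2\le\Big\langle\frac{\Gamma_b^2}{h_0+E}\Big\rangle\le C\delta^2P_0^2+C\,\mathbb P(|\Gamma_b|\ge x)^{1/3}.
$$

For small $\delta$ the first term on the right is again absorbed. We have proved:

**Result 2.** *In every stationary state, with $\Gamma_0=cP_0^2\eta^{-1/2}$ and $1\le x\le\Gamma_0/e$,*

$$
\mathbb P(\bar\Gamma_b\ge x)\ge cP_0\int_x^{\Gamma_0}\frac{d\Gamma}{\Gamma},\qquad
\mathbb P(|\Gamma_b|\ge x)\ge c\Big(P_0\int_x^{\Gamma_0}\frac{d\Gamma}{\Gamma}\Big)^6 .\tag{17}
$$

*Moreover, for every $K$,*

$$
\mathbb P(E<K)\le\frac{C}{\ln(1/\eta)}.\tag{18}
$$

The first bound in (17) is the integrated form of a tail $1/\Gamma$, which is not normalizable. Accordingly, (18) says that the energy tends to infinity in probability. No sequence of stationary states with $\eta\to0$ converges in $L^2$.

Eq. (17) also restricts the law proposed in [6]. Suppose that $\mathbb P(|\Gamma_b|\ge x)\le C/x$ uniformly in $\eta$. Taking $x=\Gamma_0/e$ then forces $P_0\le C\eta^{1/16}$. If instead $P_0$ decays more slowly than every power of $\eta$, so does $\mathbb P(|\Gamma_b|\ge\eta^{-\alpha})$, for each $\alpha<1/2$.

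We can also obtain bounds that do not involve $P_0$. Write $m=\langle M\rangle$ and $B=\langle|N|\rangle+\eta\sqrt m$. Eq. (6), with $\psi'(t)=b_*\tanh(t/b_*)$, gives

$$\mathbb P(|b_1|\le b_*)\le Cb_*B.$$

Choose $b_*=c/B$ so that this is at most $1/4$. Markov's inequality gives $\mathbb P(|H|>4m)\le1/4$. With probability at least $1/2$, then, both $S\ge c/B^2$ and $|H|\le4m$ hold. The sum rule (5), with $\psi'(H)=4m\tanh(H/4m)$, now yields

$$
1\le C\,m\,\eta\langle|\mathcal J|\rangle\,\big(\langle|N|\rangle^2+\eta^2m\big).\tag{19}
$$

We use (19) in two ways. First insert $m\le C\langle E\rangle$, $\langle|N|\rangle\le C\langle E\rangle$ and $\eta\langle|\mathcal J|\rangle\le C\sqrt{\eta\langle E\rangle}$. This gives

$$1\le C\eta^{1/2}\langle E\rangle^{7/2}+C(\eta\langle E\rangle)^{5/2}.$$

Second, let $\|v\|_s^2=\sum|\lambda_n|^{2s}v_n^2$ and $U_s=\langle\|v\|_s^2\rangle$, with $0<s\le1/2$. Multiplication by $e_1$ only shifts wave vectors by $\pm\kappa\hat x$, so $|N|\le C\|v\|_s\|b\|_{-s}$. Hölder's inequality and (4) give

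$$
\eta\langle|\mathcal J|\rangle\le C(\eta m)^{1/3},\qquad\langle\|b\|_{-s}^2\rangle\le C\,m^{(2+2s)/3}\eta^{-(1-2s)/3}.
$$

Eq. (19) becomes

$$1\le CU_s\,m^{(6+2s)/3}\eta^{2s/3}+C(\eta m)^{7/3}.$$

Together with (9), these estimates prove:

**Result 3.** *In every stationary state, for $0<s\le1/2$,*

$$
\langle E\rangle\ge c\,\eta^{-1/7},\qquad
\langle\Gamma_b^2\rangle\ge c\,\min\Big\{\eta^{-1},\ (\eta^{2s}U_s^3)^{-1/(6+2s)}\Big\}.\tag{20}
$$

The variance of the magnetic circulation thus diverges whenever $U_s$ stays bounded for some $s>0$, as it would for a Kolmogorov velocity spectrum. Since $U_{1/2}\le C/\nu$ by (4), it diverges with no assumption at all if $\eta=o(\nu^3)$.

## V. Circulation pdf of relaxed states

The energy in excess of the Taylor state of the same helicity is

$$F=E-\kappa|H|\ge0.$$

By Result 2, $E$ cannot stay bounded in the inviscid limit. The natural substitute is that $F$ stays small compared with the helicity. In this section only, we assume that along a sequence of stationary states with $\eta\to0$,

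$$
\Big\langle\frac F{(1+|H|)^\theta}\Big\rangle\le C,\qquad\langle F\rangle\le C\eta^{-\theta},\qquad\text{for some }0\le\theta<1 .\tag{21}
$$

This holds if $\langle F\rangle$ is bounded. It also holds if $\langle F\,|\,H\rangle\le C(1+|H|)^\theta$, because $\langle|H|\rangle\le C/\eta$.

Let $y=|H|$. Split $b=b^T+b'$, where $b^T$ is the part with curl eigenvalue $\kappa\,{\rm sgn}H$ (taking ${\rm sgn}\,0=1$). The mode expansion gives $\|v\|^2+\|b'\|^2\le CF$, and therefore

$$
\|b^T\|^2=\kappa y+O(F),\qquad S=\frac q\kappa\,y+O(F),\qquad|\mathcal J-\kappa^2H|\le C\sqrt F\,\|\nabla b\| .\tag{22}
$$

In (5) take $\psi'(H)={\rm sgn}(H)\,\varphi(y)$, where $\varphi$ vanishes near zero. With $\beta=\eta\kappa^3/q$, eqs. (4) and (22) give

$$
\big|\langle y(\varphi'-\beta\varphi)\rangle\big|\le C\langle F|\varphi'|\rangle+C\sup|\varphi|\,\sqrt{\eta\langle F\rangle}.\tag{23}
$$

This relation determines the law of $y$. Write $\ell=\ln(1/\eta)$ and

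$$I(w)=\int_0^\infty w(y)\,e^{-\beta y}\,\frac{dy}y .$$

Fix a continuous bump $0\le w_0\le1$, supported in $[\eta^{-1/2},2\eta^{-1/2}]$, with $I(w_0)\ge c$. Define $\Phi=\langle w_0(y)\rangle/I(w_0)$.

Let $w$ be continuous, with $|w|\le1$ and support in $[Y,\infty)$, where $Y\ge1$. Then $|I(w)|\le C\ell$. Set

$$
\tilde w=w-\frac{I(w)}{I(w_0)}\,w_0,\qquad\varphi(y)=-e^{\beta y}\int_y^\infty\tilde w(t)\,e^{-\beta t}\,\frac{dt}t .
$$

Since $I(\tilde w)=0$, the function $\varphi$ vanishes on $[0,1]$. It satisfies

$$y(\varphi'-\beta\varphi)=\tilde w,\qquad|\varphi|\le C\ell,\qquad|\varphi'|\le|\tilde w|/y+C\eta\ell.$$

Inserting it in (23) and using (21), we find

$$
\big|\langle w(y)\rangle-\Phi I(w)\big|\le CY^{\theta-1}+C\ell\,\eta^{(1-\theta)/2}.\tag{24}
$$

The bound is uniform in $w$, so it extends to measurable $w$ with $|w|\le1$ that vanish for $y\le Y$.

To find $\Phi$, fix $Y$ and take $K>\kappa Y$. By (21),

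$$
\mathbb P(y\le Y)\le\mathbb P(E<K)+\frac{C(1+Y)^\theta}{K-\kappa Y}.
$$

Letting $\eta\to0$ and then $K\to\infty$, eq. (18) shows that $\mathbb P(y\le Y)\to0$. Now apply (24) to $w=1_{y>Y}$, for which $I(w)=\ell+O(1)$ at fixed $Y$. This gives $\limsup|\Phi\ell-1|\le CY^{\theta-1}$. As $Y$ is arbitrary, $\Phi\ell\to1$.

It remains to translate this into circulation. Keep the center of the loop random, but fix its normal at an angle $\vartheta$ to the $x$ axis, with

$$\gamma=2\pi R\,|J_1(\kappa R\sin\vartheta)|\ne0.$$

By (7), $b^T$ contributes $\gamma\|b^T\|\cos\phi$ to $\Gamma_b$, where $\phi$ is uniformly distributed for every field. The contribution of $b'$ has mean square at most $(2\pi R)^2\|b'\|^2$. By (22), the variable

$$\tilde\Gamma=\gamma\sqrt{\kappa y}\,\cos\phi$$

thus differs from $\Gamma_b$ by a quantity whose mean square over centers is at most $CF$.

We have $\mathbb P(|\tilde\Gamma|>x)=\langle w(y)\rangle$, where $w(y)$ is the fraction of angles with $\gamma\sqrt{\kappa y}\,|\cos\phi|>x$. This $w$ vanishes for $y\le x^2/\gamma^2\kappa$. With $\Gamma_*^2=\gamma^2\kappa/\beta$,

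$$
-x\,\frac{\partial I(w)}{\partial x}=\frac4\pi\int_0^{\pi/2}\exp\Big(-\frac{x^2}{\Gamma_*^2\cos^2\phi}\Big)d\phi=2\,{\rm erfc}\Big(\frac x{\Gamma_*}\Big).\tag{25}
$$

The last equality is Craig's representation of the error function [17].

Finally, for $x\ge1$ and small $\delta$, discard the two events

$$|\cos\phi|<\delta,\qquad|\Gamma_b-\tilde\Gamma|>\delta^2(x+\sqrt y).$$

By (21) and Chebyshev's inequality, their total probability is at most $\delta+C\delta^{-4}x^{2\theta-2}$. Outside them, $|\Gamma_b-\tilde\Gamma|\le C\delta(x+|\tilde\Gamma|)$. Up to that error, $\mathbb P(|\Gamma_b|>x)$ lies between the two values $\mathbb P(|\tilde\Gamma|>x(1\pm C\delta))$. By (25), such a shift of $x$ changes $I(w)$ by $O(\delta)$. Choosing $\delta=x^{-2(1-\theta)/5}$ and applying (24), we obtain:

**Result 4.** *Under hypothesis (21), for small $\eta$ and uniformly in $x\ge C$,*

$$
\mathbb P(|\Gamma_b|>x)=2\Phi\int_x^\infty{\rm erfc}\Big(\frac\Gamma{\Gamma_*}\Big)\frac{d\Gamma}\Gamma+O\big(x^{-2(1-\theta)/5}+\ell\,\eta^{(1-\theta)/2}\big),\tag{26}
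$$

*where $\Phi=(1+o(1))/\ln(1/\eta)$ does not depend on $x$, and*

$$\Gamma_*=\frac{2\pi R}{\kappa}\,|J_1(\kappa R\sin\vartheta)|\,\sqrt{\frac q\eta}.$$

The error is $o(1/\ell)$ as soon as $x\gg\ell^{5/(2-2\theta)}$. In the integrated sense of (26), the symmetrized pdf is therefore

$$
\boxed{\ \rho(\Gamma_b)\simeq\frac{{\rm erfc}(|\Gamma_b|/\Gamma_*)}{|\Gamma_b|\,\ln(1/\eta)}\ }\tag{27}
$$

It contains no unknown function or adjustable constant. Its algebraic range has exponent $-1$, as in the bound (17). Its Gaussian cutoff lies at the scale $\eta^{-1/2}$ found in (13).

The velocity circulation behaves differently. Since $\langle\Gamma^2\rangle\le(2\pi R)^2\langle F\rangle$, it has bounded variance whenever $\langle F\rangle$ is bounded. In that case neither circulation follows the law $1/\Gamma^2$.

## VI. Conclusions

We have replaced the approximate circulation–strain sum rule of [6] by an exact relation for the magnetic helicity, and connected the helicity to circulation through the identity (8). For the full nonlinear equations, this yields a Gaussian extreme tail for the root mean square circulation and a $1/\Gamma$ lower bound below it. It also proves that the energy diverges in the inviscid limit. The logarithmic slowness of (18) is compatible with the absence of visible condensates under rapidly varying forcing at the moderate Reynolds numbers of [13].

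Several limitations should be stressed.

- Eq. (27) is conditional on (21), which we have not proved and which can fail. If only the modes $|\lambda_n|=\kappa$ are forced, there is a Gaussian stationary state, depending on $x$ alone, in which the nonlinear terms vanish. Whether (21) holds for broadband forcing is open.
- The bounds (17) are relative to $P_0$, for which we have no lower bound. Thus a $1/\Gamma^2$ range in the inviscid limit is excluded under (21), or when $P_0\gg\eta^{1/16}$, but not in every case.
- For single loops, the upper bound in (13) is only algebraic.
- Our constants depend on the box, because it is the total helicity that performs the random walk. The unbounded fluid of [6], with the infinite-volume limit taken first, is not covered by the inviscid results.
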